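\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Es}{\mathsf{E}}
\newcommand{\st}{\mathrm{st}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
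\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title{Mirror symmetry for Higgs bundles via cyclic algebras on spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Topological Mirror Symmetry Conjecture of
Hausel--Thaddeus, a theorem of Groechenig--Wyss--Ziegler, for every rank $n$
and all degrees prime to $n$. Like the original proof it uses $p$-adic
integration, but we integrate only over smooth moduli spaces of $\GL_n$-Higgs
bundles and their ramified twists. The two sides then become integrals over
torsors under a single Jacobian, and we compare them by deciding when a cyclic
algebra on the spectral curve splits. No dual fibration, orbifold measure or
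decomposition theorem is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hitchin map presents a moduli space of Higgs bundles as a degenerating
family of abelian varieties. Hausel and Thaddeus \cite{HT} found that the
families attached to $\SL_n$ and $\PGL_n$ are generically dual, as the SYZ
picture of mirror symmetry demands, and they predicted that the total spaces
have the same Hodge numbers. Their prediction was confirmed by Groechenig, Wyss
and Ziegler \cite{GWZ}. This article gives a shorter proof, which makes no use
of the two dual families.

Let $X$ be a smooth connected projective complex curve, let $d$ and $e$ be
integers prime to $n$, and let $L$ be a line bundle of degree $d$. We write
$M^L_{\SL_n}$ for the moduli space of stable Higgs bundles of rank $n$ with
determinant $L$ and trace zero. The group $\Gamma=\Pic^0(X)[n]$ acts on it by
tensor product. The quotient stack of the corresponding space in degree $e$ is
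$\Mm^e_{\PGL_n}$. It carries a $\mu_n$-gerbe $\alpha$, the obstruction to
lifting the universal projective bundle at a base point of $X$ to $\SL_n$.

\begin{theorem}[Topological Mirror Symmetry, \cite{HT,GWZ}]\label{main}
For all $p$ and $q$ one has
\[
h^{p,q}(M^L_{\SL_n})=h^{p,q}_{\st}(\Mm^e_{\PGL_n},\alpha^d).
\]
\end{theorem}

The gerbe $\alpha^d$ is called $\alpha_L$ in \cite[Theorem 1.1]{GWZ}. Our proof
also covers Higgs fields with values in a line bundle of degree greater than
$2g-2$, where $g$ is the genus; see Theorem \ref{tms}.

\subsubsection*{Strategy}

Let $M^d$ be the moduli space of stable $\GL_n$-Higgs bundles of degree $d$.
Over a suitable finite field $k=\mathbb F_q$, each $\gamma\in\Gamma$ defines a
character $\chi_\gamma$ of $\Pic(X_k)$, and the gerbe defines a function
$\beta_\gamma$ on the $k$-points of the fixed locus $M^{e,\gamma}$. We prove
\begin{equation}\label{intro}
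\sum_{(E,\theta)\in M^d(k)}\chi_\gamma(\det E\otimes L^{-1})
= q^{f(\gamma)}\sum_{y\in M^{e,\gamma}(k)}\beta_\gamma(y)^d,
\end{equation}
where $f(\gamma)$ is the fermionic shift. Summing over $\gamma$ and applying a
theorem of Katz gives Theorem \ref{main}.

Choose a $p$-adic field $F$ with residue field $k$. The left side of
\eqref{intro} is an integral over $M^d(\Oo_F)$. The right side is an integral
over the twist of $M^e$ by $\gamma$ along a totally ramified cyclic extension
of $F$; the factor $q^{f(\gamma)}$ comes from the volume of a polydisc. Above a
smooth spectral curve $C$, both domains of integration are empty or torsors
under the $F$-points of the Jacobian of $C$. A point of the twisted torsor
splits a cyclic algebra on $C$. By Lichtenbaum's duality theorem, this algebra
splits precisely when $\chi_\gamma$, pulled back to $\Pic(C)$, is a prescribed
function of the degree. This makes the two fibre integrals equal (Theorem
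\ref{curve}).

\subsubsection*{Earlier proofs}

Ranks $2$ and $3$ were settled in \cite{HT}. The closest work to ours is
\cite{GWZ}, and we owe to it the plan of the proof: count points by $p$-adic
integration in the manner of Batyrev \cite{Ba}, integrate along the Hitchin
map, and use local duality to make unmatched fibres contribute zero.
Loeser--Wyss \cite{LW} carry out this plan with motivic integrals and N\'eron
models. Maulik--Shen \cite{MS} give a different proof through support
theorems, the endoscopic correspondences of Ng\^o and Yun, and vanishing
cycles; Hoskins--Pepin Lehalleur \cite{HPL} lift it to motives. Maneval
\cite{Ma} extends the $p$-adic identity to arbitrary degrees, and found the
shift of the gerbe needed when the Higgs field takes values in a line bundle of
odd degree.

What is new here is the comparison of $M^d$ with a ramified twist of $M^e$ by
means of a cyclic algebra. It removes the following parts of \cite{GWZ}: the
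duality of Prym torsors and the comparison of volumes along an isogeny; the
measure on the singular quotient; the calculation of Hasse invariants on root
stacks; and the equivariant and fractional versions of Katz's theorem. Apart
from class field theory and standard facts about Higgs bundles and $p$-adic
measures, we quote only Theorems \ref{katz} and \ref{licht}. We do not reprove
the axiomatic statement on abstract Hitchin systems through which \cite{GWZ}
reaches Theorem \ref{main}, nor the motivic and sheaf-theoretic refinements.

Some further ideas have precedents. The passage between $\SL_n$ and $\GL_n$ is
taken from \cite{HT}. Lemma \ref{volume} is a version of the twisted arc
computation of Denef--Loeser \cite{DL}. Unramified twists are used to isolate
single characters in \cite{GWZ,GWZ2}, and identities for a single $\gamma$, of
the type \eqref{intro}, appear in \cite{GWZ,MS,Ma}. Obstruction classes are
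integrated over Picard schemes of curves by Carocci--Orecchia--Wyss \cite{COW}
in their work on degree independence.

\subsubsection*{Conventions}

Hodge numbers refer to compactly supported cohomology. A \emph{gauge form} is a
nowhere vanishing form of top degree. Whenever a ring comes with a primitive
$n$-th root of unity $\zeta$, we identify its group $\mu_n$ with $\mu_n(\Cb)$
by $\zeta\mapsto\exp(2\pi i/n)$.

\section{Stringy cohomology and point counts}

We write $\Es(Z)\in\Zb[\mathsf x,\mathsf y]$ for the $E$-polynomial of a
complex variety $Z$, the alternating sum of the Hodge--Deligne polynomials of
the groups $H^i_c(Z,\Cb)$. If $\mu_n$ acts on $Z$, a subscript $j\in\Zb/n$
selects the part of the cohomology on which $\lambda\in\mu_n$ acts by
$\lambda^j$.

Let a finite abelian group $\Gamma$ act on a smooth quasi-projective variety
$Y$, and let $\alpha$ be a $\mu_n$-gerbe on $[Y/\Gamma]$. At each point of $Y$
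the gerbe determines a central extension of the stabiliser by $\mu_n$. The
preimages of $\gamma\in\Gamma$ in these extensions form a $\Gamma$-equivariant
$\mu_n$-torsor $P_\gamma\to Y^\gamma$, the \emph{transgression} of $\alpha$. If
$\gamma$ has eigenvalues $\exp(2\pi i a_\nu)$, with $0\le a_\nu<1$, on the
tangent space at a fixed point, its \emph{fermionic shift} there is
$\sum a_\nu$. In our case this will be an integer $f(\gamma)$ independent of
the point.

\begin{definition}[\cite{HT}]
The stringy cohomology of $[Y/\Gamma]$ twisted by $\alpha^j$ is
\[
H^i_{\st}([Y/\Gamma],\alpha^j)=\bigoplus_{\gamma\in\Gamma}
H_c^{i-2f(\gamma)}(P_\gamma,\Cb)^\Gamma_j\,(-f(\gamma)).
\]
Its Hodge numbers and $E$-polynomial are denoted by $h^{p,q}_{\st}$ and
$\Es_{\st}$.
\end{definition}

\begin{theorem}[{Katz, \cite[Theorem 6.1.2]{Ka}}]\label{katz}
Let $R\subset\Cb$ be a finitely generated ring, let $Z_i$ be finitely many
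separated $R$-schemes of finite type, and let $b_i\in\Zb$. If
$\sum b_i\,\#Z_i(k)=0$ for every homomorphism from $R$ to a finite field $k$,
then $\sum b_i\,\Es(Z_{i,\Cb})=0$.
\end{theorem}

\section{Arithmetic of curves over local fields}\label{local}

Let $F$ be a finite extension of $\Qb_p$ with $p\nmid n$, containing a
primitive $n$-th root of unity $\zeta$. We denote by $\Oo$ its ring of
integers, by $t$ a uniformiser and by $k=\mathbb F_q$ the residue field. Put
$F'=F(s)$ with $s^n=t$. This field has ring of integers $\Oo'=\Oo[s]$, and its
Galois group is generated by $\sigma\colon s\mapsto\zeta s$. There is an
isomorphism
\[
[\,\cdot\,]\colon F^\times/\N(F'^\times)\xrightarrow{\ \sim\ }\mu_n
\]
which sends a unit $u$ to $\bar u^{(q-1)/n}$. We use the same notation for the
map $k^\times\to\mu_n$.

\subsection{Lichtenbaum duality}

Let $C$ be a smooth, projective, geometrically connected curve over $F$, with
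Picard scheme $\Pic_{C/F}$ and Jacobian $\Jc$. The group $\Pic(C)$ of line
bundles on $C$ is a subgroup of $\Pic_{C/F}(F)$. The degree maps these groups
onto $\ind(C)\Zb$ and $\per(C)\Zb$ respectively, which defines the index and
the period. Lichtenbaum proved that evaluation at closed points gives a
non-degenerate pairing $\Br(C)\times\Pic(C)\to\Qb/\Zb$. We need half of this.

\begin{theorem}[Lichtenbaum, \cite{Li}]\label{licht}
A class in $\Br(C)$ which vanishes at every closed point of $C$ is zero.
\end{theorem}

The next statement is also due to Lichtenbaum.

\begin{corollary}\label{period}
The subgroup $\Pic^0(C)\subset\Jc(F)$ has index $\per(C)$.
\end{corollary}

\begin{proof}
Consider the exact sequence $0\to\Pic(C)\to\Pic_{C/F}(F)\to\Br(F)\to\Br(C)$.
Restriction to a closed point $c$ multiplies invariants in $\Br(F)=\Qb/\Zb$ by
$\deg c$. By Theorem \ref{licht} the kernel of the last map therefore has order
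$\ind(C)$. Filtering by degree, we obtain
\[
\ind(C)=[\Pic_{C/F}(F):\Pic(C)]=[\Jc(F):\Pic^0(C)]\cdot\ind(C)/\per(C).\qedhere
\]
\end{proof}

\subsection{Twisted line bundles}

Fix a line bundle $\ell$ on $C$ and an isomorphism $\ell^n\simeq\Oo_C$. For a
closed point $c$ choose a generator $\xi$ of $\ell|_c$, so that
$\xi^n\in F(c)^\times$, and put
\[
\chi(c)=[\N_{F(c)/F}(\xi^n)]\in\mu_n .
\]
This is independent of $\xi$, and extends to a character of the group of
divisors.

\begin{definition}
A \emph{twisted line bundle of type} $u\in F^\times$ is a line bundle $N$ on
$C_{F'}$ together with an $\Oo_C$-linear, $\sigma$-semilinear isomorphism
$\phi\colon N\to N\otimes\ell$ such that $\phi^n=u$.
\end{definition}

\begin{proposition}\label{split}
A twisted line bundle of type $u$ exists if and only if $\chi(c)=[u]^{\deg c}$
for every closed point $c$.
\end{proposition}

\begin{proof}
Let $\mathcal B=\bigoplus_{i=0}^{n-1}F'\otimes_F\ell^{-i}$ be the cyclic
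algebra on $C$ with relations $\tau\lambda=\sigma(\lambda)\tau$ and
$\tau^n=u\cdot\tau^{\otimes n}$, for $\lambda\in F'$ and local sections $\tau$
of $\ell^{-1}$. It is an Azumaya algebra of degree $n$. Letting $\tau$ act by
$\tau\circ\phi$ identifies twisted line bundles of type $u$ with
$\mathcal B$-modules that are locally free of rank $n$ over $\Oo_C$. Such a
module exists if and only if $\mathcal B$ is split, and by Theorem \ref{licht}
this can be tested at closed points.

The algebra $\mathcal B|_c$ is split if and only if $u\xi^{-n}$ is a norm from
$F'\otimes_FF(c)$. As the local reciprocity maps are compatible with norms,
this means $[\N_{F(c)/F}(u\xi^{-n})]=1$, which is the stated condition.
\end{proof}

\subsection{Comparison of two torsors}

For integers $d'$ and $e'$ put
\[
P=\Pic^{d'}_{C/F}(F),\qquad
Q=\{y\in\Pic^{e'}_{C/F}(F')\mid\sigma y=y\otimes\ell\}.
\]
Each of these sets is empty or a $\Jc(F)$-torsor. A Haar measure on $\Jc(F)$
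thus gives measures on both.

\begin{situation}\label{sit}
We assume the following.
\begin{enumerate}[(a)]
\item The character $\chi$ factors through $\Pic(C)$, and is trivial on some
line bundle of degree $n$.
\item Every point of $P$ is represented by a line bundle on $C$, and every
point of $Q$ by a line bundle on $C_{F'}$.
\end{enumerate}
\end{situation}

A line bundle $N$ representing $y\in Q$ admits a semilinear isomorphism
$\phi\colon N\to N\otimes\ell$, unique up to $F'^\times$. The scalar $\phi^n$
commutes with $\phi$, so it lies in $F^\times$. Rescaling $\phi$ multiplies it
by a norm. Hence $\beta(y)=[\phi^n]$ is well defined.

\begin{theorem}\label{curve}
In Situation \ref{sit} one has $\displaystyle\int_P\chi=\int_Q\beta^{d'}$.
\end{theorem}

\begin{proof}
If $P$ and $Q$ are both empty there is nothing to prove. Three cases remain.

(1) \emph{Neither set is empty.} For $\Lambda\in P$ and $y\in Q$, Proposition
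\ref{split} gives $\chi(\Lambda)=\beta(y)^{d'}$. So the two integrands are the
same constant, and the two domains have the same volume.

(2) \emph{Only $Q$ is empty.} Taking differences of points of $P$ shows that
$\Jc(F)=\Pic^0(C)$, so $\per(C)=1$ by Corollary \ref{period}. Suppose that
$\chi$ is trivial on $\Jc(F)$. Then $\chi=b^{\deg}$ for some $b\in\Cb^\times$,
and $b^n=1$ by (a). Proposition \ref{split} provides a twisted line bundle, of
any type $u$ with $[u]=b$. Since $\per(C)=1$, we can translate it by an element
of $\Pic_{C/F}(F)$ into degree $e'$. This gives a point of $Q$, a
contradiction. So $\chi$ is non-trivial on $\Jc(F)$, and $\int_P\chi=0$.

(3) \emph{Only $P$ is empty.} This means that $\per(C)\nmid d'$. Let $y\in Q$
and $z\in\Jc(F)$. Dividing the twisted line bundles attached to $y+z$ and $y$,
we represent $z$ by a line bundle on $C_{F'}$ with a semilinear automorphism
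$\psi$ satisfying $[\psi^n]=\beta(y+z)/\beta(y)$. The left side depends only on
$z$, so it is a character of $\Jc(F)$. It is trivial at $z$ exactly when $\psi$
can be rescaled to a descent datum, that is, when $z\in\Pic^0(C)$. By Corollary
\ref{period} this character has order $\per(C)$. Its $d'$-th power is therefore
non-trivial, and $\int_Q\beta^{d'}=0$.
\end{proof}

\section{$p$-adic integration on a ramified twist}

We keep the fields $F\subset F'$ of Section \ref{local}. A gauge form $\omega$
on a smooth $F$-variety defines a measure $|\omega|$ on its $F$-points,
normalised by giving $\Oo$ volume $1$. Closed subvarieties of smaller dimension
have measure zero, and Fubini's theorem holds for smooth morphisms
\cite[Chapter 7]{Ig}.

Let $M$ be a smooth quasi-projective $\Oo$-scheme of relative dimension $r$,
with an automorphism $\gamma$ such that $\gamma^n=1$ and a $\gamma$-invariant
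gauge form $\omega$. Galois descent gives a smooth $F$-variety
${}^\gamma\!M$, isomorphic to $M$ over $F'$, with
\[
{}^\gamma\!M(F)=\{y\in M(F')\mid\sigma y=\gamma y\}.
\]
The form $\omega$ descends to it. Put
${}^\gamma\!M(\Oo)={}^\gamma\!M(F)\cap M(\Oo')$. Since $\sigma$ acts trivially
on $k$, reduction modulo $s$ maps this set to $M^\gamma(k)$.

\begin{lemma}\label{volume}
Let $\bar y\in M^\gamma(k)$, and write the eigenvalues of $\gamma$ on the
tangent space of $M_k$ at $\bar y$ as $\zeta^{w_1},\dots,\zeta^{w_r}$ with
$1\le w_i\le n$. The points of ${}^\gamma\!M(\Oo)$ reducing to $\bar y$ form a
set of volume $q^{-\sum w_i/n}$.
\end{lemma}

\begin{proof}
Lift an eigenbasis of the cotangent space to the local ring of $M$ at $\bar y$,
and project the lifts to the eigenspaces of $\gamma$. This gives \'etale
coordinates $z_i$ over $\Oo$, vanishing at $\bar y$, with
$z_i\circ\gamma=\zeta^{w_i}z_i$. By Hensel's lemma they identify the
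$\Oo'$-points reducing to $\bar y$ with $(s\Oo')^r$. The equation
$\sigma y=\gamma y$ becomes $\sigma z_i=\zeta^{w_i}z_i$, that is,
$z_i\in s^{w_i}\Oo$. The functions $v_i=s^{-w_i}z_i$ descend to
${}^\gamma\!M$ and identify our set with $\Oo^r$. Finally, $\omega$ is a unit
times $s^{\sum w_i}dv_1\wedge\dots\wedge dv_r$, and $|s|=q^{-1/n}$.
\end{proof}

For $\gamma=1$ this is Weil's formula: each residue disc of $M(\Oo)$ has volume
$q^{-r}$.

\section{Mirror symmetry for Higgs bundles}

Let $X$ have genus $g$, and let $D$ be either $K_X$ or a line bundle of degree
greater than $2g-2$. From now on Higgs fields are maps
$\theta\colon E\to E\otimes D$. For $d$ and $e$ prime to $n$ put
\[
d'=d+\tbinom n2\deg D,\qquad e'=e+\tbinom n2\deg D .
\]

\begin{theorem}\label{tms}
One has $h^{p,q}(M^L_{\SL_n})=h^{p,q}_{\st}(\Mm^e_{\PGL_n},\alpha^{d'})$ for
all $p$ and $q$.
\end{theorem}

If $\deg D$ is even then $d'\equiv d \pmod n$, so the case $D=K_X$ is Theorem
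\ref{main}. The case $n=1$ is trivial. We assume $n\ge2$ and $\deg D>0$,
leaving the degenerate cases $\deg D\le0$ to Remark \ref{degenerate}.

\subsection{The moduli spaces}\label{moduli}

We use the following standard facts; see \cite{Hi,Ni,BNR,HT} and
\cite[Section 2]{dC}.
\begin{enumerate}[(H1)]
\item The moduli space $M^d$ of stable Higgs bundles of rank $n$ and degree $d$
is smooth, irreducible and quasi-projective, of a dimension $r$ independent of
$d$. It carries a universal Higgs bundle. Its tangent space is $\Hb^1$ of the
complex $[\End E\to\End E\otimes D]$. The group $\Hb^0$ consists of the
scalars, and the trace identifies $\Hb^2$ with $H^1(X,D)$.
\item The characteristic polynomial is a proper map
$h\colon M^d\to A=\bigoplus_{i=1}^nH^0(X,D^i)$.
\item A point $a\in A$ defines a connected spectral curve $\pi\colon C_a\to X$
of degree $n$. The loci $A^\lozenge\subset A^{\mathrm{int}}$ where $C_a$ is
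smooth, respectively integral, are open and non-empty. The map
$\Lambda\mapsto\pi_*\Lambda$ identifies the relative Picard scheme $\Pic^{d'}$
over $A^{\mathrm{int}}$ with an open subset of $M^d$ containing
$h^{-1}(A^\lozenge)$, and $\Nm\Lambda=\det(\pi_*\Lambda)\otimes D^{\binom n2}$.
\end{enumerate}

Fix $x_0\in X$ and put $J=\Pic^0(X)$. Tensoring with line bundles shows that
Theorem \ref{tms} depends on $L$ only through its degree, so we take
$L=\Oo_X(d'x_0)\otimes D^{-\binom n2}$. We abbreviate $M^L_{\SL_n}$ to $S^d$
and define $S^e$ likewise, so that $\Mm^e_{\PGL_n}=[S^e/\Gamma]$. Let
$G=J\times H^0(X,D)$. The map
\begin{equation}\label{cover}
S^d\times G\to M^d,\qquad((E,\theta),(N,b))\mapsto(E\otimes N,\theta+b)
\end{equation}
is a $\Gamma$-torsor. It is the pullback of $[n]\colon J\to J$ along
$\nu\colon M^d\to J$, $(E,\theta)\mapsto\det E\otimes L^{-1}$. The same holds
in degree $e$.

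\subsection{The twisted sectors}

Represent $\gamma\in\Gamma$ by a line bundle $L_\gamma$ trivialised at $x_0$.
This determines isomorphisms
$L_\gamma\otimes L_{\gamma'}\simeq L_{\gamma\gamma'}$ and
$L_\gamma^n\simeq\Oo_X$. Over the fixed locus $M^{e,\gamma}$ we have the
$\mu_n$-torsor
\[
T_\gamma=\{(E,\theta,\phi)\mid\phi\colon(E,\theta)\xrightarrow{\sim}
(E,\theta)\otimes L_\gamma,\ \det\phi_{x_0}=1\}.
\]
The gerbe $\alpha$ of \cite[Section 3]{HT} parametrises lifts to $\SL_n$ of the
projective bundle on $[S^e/\Gamma]$ with fibres $\mathbb P(E_{x_0})$. The
central extension it defines at a point is thus the pullback of
$\SL(E_{x_0})\to\PGL(E_{x_0})$. Since $\gamma$ acts on $\mathbb P(E_{x_0})$
through $\phi_{x_0}$, the transgression $P_\gamma$ is the restriction of
$T_\gamma$ to $S^{e,\gamma}$, with $\Gamma$ acting by tensor product. (The
opposite sign convention replaces $\alpha$ by $\alpha^{-1}$. We shall see that
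this does not affect the stringy Hodge numbers.)

\begin{lemma}\label{shift}
Let $\gamma$ have order $m$. On the tangent space of $M^e$ at a fixed point,
each non-trivial $m$-th root of unity is an eigenvalue of $\gamma$ of
multiplicity $n^2\deg D/m$. Consequently
$f(\gamma)=(m-1)n^2\deg D/2m$ is an integer, and $M^{e,\gamma}$ has codimension
$2f(\gamma)$.
\end{lemma}

\begin{proof}
Choose $\phi\colon(E,\theta)\xrightarrow{\sim}(E,\theta)\otimes L_\gamma$,
scaled so that $\phi^m=1$. Its eigenvalues lie on the \'etale cover
$\{\xi\in L_\gamma\mid\xi^m=1\}$ of $X$, which is connected. So at every point
$\phi$ has $m$ eigenspaces, each of dimension $n/m$. Conjugation by $\phi$
therefore splits $\End E$ into eigenbundles $V_\lambda$ of rank $n^2/m$, for
$\lambda\in\mu_m$. For $\lambda\ne1$ the complex
$[V_\lambda\to V_\lambda\otimes D]$ has only $\Hb^1$, by (H1), and
Riemann--Roch gives its dimension.
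\end{proof}

By \eqref{cover} the shifts on $S^e$ and $M^e$ agree, and
$T_\gamma=(P_\gamma\times G)/\Gamma$. The group $\Gamma$ acts on $G$ by
translations, hence trivially on its cohomology. The K\"unneth formula gives
\begin{equation}\label{sectors}
\Es_{\st}(\Mm^e_{\PGL_n},\alpha^j)\,\Es(G)=\Es_j,\qquad\text{where }\
\Es_j:=\sum_{\gamma\in\Gamma}(\mathsf{xy})^{f(\gamma)}\Es(T_\gamma)_j .
\end{equation}

\subsection{Gauge forms}

Let $da$ be a gauge form on $A$. Let $\mathcal H$ be the line bundle on
$A^{\mathrm{int}}$ of invariant relative top forms on the Jacobian of the
spectral curve. Its sections define relative forms on every torsor under this
Jacobian.

\begin{lemma}\label{gauge}
There are $\Gamma$-invariant gauge forms $\omega_d$ on $M^d$ and $\omega_e$ on
$M^e$, and a generator $\eta$ of $\mathcal H$ over $A^\lozenge$, such that both
forms equal $h^*da\wedge\eta$ over $A^\lozenge$.
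\end{lemma}

\begin{proof}
Let $V$ be the endomorphism bundle of the universal bundle on $M^d\times X$,
and let $\rho$ be the projection to $M^d$. Since $\deg D\geq g$, we may write
$D=\Oo_X(\sum x_i)$. By (H1),
\[
\det T_{M^d}\simeq\det R\rho_*(V\otimes D)\otimes(\det R\rho_*V)^{-1}
\simeq\bigotimes_i\det V|_{M^d\times x_i},
\]
and this is trivial. Choose a gauge form $\omega_d$. On the open set
$\Pic^{d'}$ of (H3), the quotient $\omega_d/h^*da$ generates $h^*\mathcal H$.
Over $A^\lozenge$ the fibres of $h$ are proper and connected, so there this
quotient is the pullback of a section $\eta_d$ of $\mathcal H$. As
$\Pic^{d'}\to A^{\mathrm{int}}$ is smooth and surjective, $\eta_d$ has neither
zeros nor poles on $A^{\mathrm{int}}$. The group $\Gamma$ acts on the smooth
fibres by translations, so it preserves $\omega_d$. Define $\omega_e$ and
$\eta_e$ in the same way. It remains to arrange that $\eta_d=\eta_e$.

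If $n=2$, tensoring with $\Oo_X(\frac{e-d}2x_0)$ is an isomorphism
$M^d\simeq M^e$ over $A$, which is a translation on the smooth fibres. We take
$\omega_e$ to correspond to $\omega_d$.

Let $n\ge3$. A point outside $A^{\mathrm{int}}$ is a product of characteristic
polynomials of positive degrees $n_1$ and $n_2$. By Riemann--Roch such products
have codimension at least $n_1n_2\deg D-h^1(D)$. This is at least $2$, because
$n_1n_2\geq2$, and $h^1(D)=0$ unless $D=K_X$, in which case $h^1(D)=1$ and
$\deg D\ge2$. So the unit $\eta_d/\eta_e$ extends to $A$ and is constant, and
we rescale $\omega_e$.
\end{proof}

\subsection{Arithmetic mirror symmetry}

Choose a finitely generated ring $R\subset\Cb$, containing $1/n$ and
$\mu_{n^2}$, over which all the schemes, bundles, maps and forms above are
defined. After enlarging $R$ we may assume that (H1)--(H3), the description of
\eqref{cover}, and Lemmas \ref{shift} and \ref{gauge} hold over $R$, compatibly
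with base change. We may also assume that $R$ is smooth over $\Zb$. Fix a
homomorphism $R\to k=\mathbb F_q$.

\begin{construction}
For a closed point $x\in X_k$ and a generator $\xi$ of $L_\gamma|_x$, put
$\chi_\gamma(x)=[\N_{k(x)/k}(\xi^n)]$. Up to inversion, this is the Frobenius
at $x$ of the $\mu_n$-torsor defined by $L_\gamma$. These torsors are exactly
the $\mu_n$-torsors on $X_k$ that are split at $x_0$. Unramified class field
theory \cite[Chapter VI]{Se} identifies $H^1(X_k,\mu_n)$ with
$\Hom(\Pic(X_k),\mu_n)$ by means of Frobenius elements. So $\chi_\gamma$ is a
character of $\Pic(X_k)$ with $\chi_\gamma(x_0)=1$, and
$\gamma\mapsto\chi_\gamma$ is a bijection $\Gamma\to\Hom(J(k),\mu_n)$.

For $y=(E,\theta)\in M^{e,\gamma}(k)$ choose
$\phi\colon(E,\theta)\xrightarrow{\sim}(E,\theta)\otimes L_\gamma$ over $k$,
and put
\[
\beta_\gamma(y)=[\det\phi_{x_0}]=[\phi^n].
\]
The two expressions agree: the eigenvalues of $\phi_{x_0}$ are $n$-th roots of
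the scalar $\phi^n$, so $\det\phi_{x_0}/\phi^n$ lies in $\mu_n$, and the
elements of $\mu_n$ are $n$-th powers in $k$.
\end{construction}

\begin{theorem}[Arithmetic Mirror Symmetry]\label{arith}
For every $\gamma\in\Gamma$ one has
\[
\sum_{x\in M^d(k)}\chi_\gamma(\nu(x))
=q^{f(\gamma)}\sum_{y\in M^{e,\gamma}(k)}\beta_\gamma(y)^{d'} .
\]
\end{theorem}

\begin{proof}[Reduction of Theorem \ref{tms} to Theorem \ref{arith}]
For $j\in\Zb/n$ put
$\#_j(k)=\sum_\gamma q^{f(\gamma)}\sum_y\beta_\gamma(y)^j$. The sum
$\sum_\gamma\chi_\gamma(\nu(x))$ equals $|\Gamma|$ if $\nu(x)\in nJ(k)$, and
vanishes otherwise. It is thus the number of $k$-points above $x$ in
\eqref{cover}, and Theorem \ref{arith} gives
\begin{equation}\label{count}
\#(S^d\times G)(k)=\#_{d'}(k).
\end{equation}

Next we express $\#_{d'}$ and $\Es_{d'}$ through varieties. For $m\mid n$ let
$Z_m=\bigsqcup_\gamma(T_\gamma/\mu_m)\times\mathbb A^{f(\gamma)}$. The scheme
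$T_\gamma/\mu_m$ has $n/m$ rational points above $y$ if $\beta_\gamma(y)^m=1$,
and none otherwise. Hence
\[
\#Z_m(k)=\sum_{j\in m\Zb/n\Zb}\#_j(k),\qquad
\Es(Z_m)=\sum_{j\in m\Zb/n\Zb}\Es_j .
\]
For $i$ prime to $n$, the elements $\gamma$ and $\gamma^i$ have the same fixed
locus and the same shift. The map $\phi\mapsto\phi^i$ is an isomorphism
$T_\gamma\simeq T_{\gamma^i}$ which raises the $\mu_n$-action to the $i$-th
power, and $\beta_{\gamma^i}=\beta_\gamma^i$. So $\#_j$ and $\Es_j$ depend only
on $\gcd(j,n)$. Put $m_0=\gcd(d',n)$. M\"obius inversion gives
\[
\varphi(n/m_0)\,\#_{d'}(k)=\sum_{m_0\mid m\mid n}\mu(m/m_0)\,\#Z_m(k),
\]
and the same relation between $\Es_{d'}$ and the $\Es(Z_m)$. Theorem \ref{katz}
now turns \eqref{count} into $\Es(S^d)\,\Es(G)=\Es_{d'}$. By \eqref{sectors} we
conclude that $\Es(S^d)=\Es_{\st}(\Mm^e_{\PGL_n},\alpha^{d'})$.

Finally, each of the smooth varieties $S^d$ and $P_\gamma$ is proper over $A$,
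equivariantly for the scaling of the Higgs field, which contracts $A$ to $0$.
It therefore has the cohomology of its projective fibre over $0$, and so $H^i$
and $H^i_c$ are pure of weight $i$ (cf.\ \cite[Section 6]{HT}). The
$E$-polynomials thus determine the Hodge numbers.
\end{proof}

\subsection{Proof of Arithmetic Mirror Symmetry}

\begin{proof}[Proof of Theorem \ref{arith}]
Since $R$ is smooth over $\Zb$, the map $R\to k$ lifts to the ring of Witt
vectors $\Oo=W(k)$. Let $F$ be its fraction field, and denote reduction to $k$
by a bar. By Lemmas \ref{volume} and \ref{shift}, the residue discs of
$M^d(\Oo)$ have volume $q^{-r}$, and those of ${}^\gamma\!M^e(\Oo)$ have volume
$q^{-\dim M^{e,\gamma}-f(\gamma)}=q^{f(\gamma)-r}$. So we must show that
\[
\int_{M^d(\Oo)}\chi_\gamma(\nu(\bar x))\,|\omega_d|
=\int_{{}^\gamma\!M^e(\Oo)}\beta_\gamma(\bar y)^{d'}\,|\omega_e| .
\]
The map $h$ is $\gamma$-invariant, so it descends to ${}^\gamma\!M^e$. By
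properness the two domains are the full preimages of $A(\Oo)$ in $M^d(F)$ and
${}^\gamma\!M^e(F)$. By Fubini's theorem it suffices to compare the integrals
over the fibres above a point $a\in A(\Oo)\cap A^\lozenge(F)$.

Put $C=C_a$ and $\ell=\pi^*L_\gamma$. By (H3) the two fibres are the sets $P$
and $Q$ of Section \ref{local}. By Lemma \ref{gauge} both are measured by the
Haar measure $|\eta_a|$ on $\Jc(F)$. Condition (b) of Situation \ref{sit} holds
because $M^d$ and $M^e$ carry universal Higgs bundles. It remains to check (a)
and to identify the integrands.

Let $c$ be a closed point of $C$. Its image in $X$ extends to a point with
values in the ring of integers of $F(c)$. Choose $\xi$ to generate $L_\gamma$
along this point, so that $\xi^n$ is a unit. The norm of a unit reduces to the
norm of its residue, raised to the ramification index. This says that
$\chi(c)=\chi_\gamma(\overline{\pi_*c})$, where the divisor $\pi_*c$ is
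specialised to $X_k$. Hence
\[
\chi(\Lambda)=\chi_\gamma(\overline{\Nm\Lambda})\qquad\text{for all }
\Lambda\in\Pic(C).
\]
In particular $\chi$ is trivial on $\pi^*\Oo_X(x_0)$, which gives (a). If
$\Lambda\in P$ corresponds to $x\in M^d(\Oo)$, then
$\Nm\Lambda=\nu(x)\otimes\Oo_X(d'x_0)$ by (H3) and the choice of $L$. So the
first integrand is $\chi$.

A point $y\in Q$ extends to a Higgs bundle $(E,\theta)$ on $X_{\Oo'}$. The
equation $\sigma y=\gamma y$ provides a $\sigma$-semilinear isomorphism
$\phi\colon E\to E\otimes L_\gamma$ commuting with $\theta$, and $\phi^n$ is a
scalar $u\in\Oo^\times$. Over $F'$ this is a twisted line bundle of type $u$,
so $\beta(y)=[u]$. Modulo $s$ the map $\phi$ becomes linear, with $n$-th power
$\bar u$, so $\beta_\gamma(\bar y)=[u]$ as well. So the second integrand is
$\beta^{d'}$, and Theorem \ref{curve} completes the proof.
\end{proof}

\begin{rmk}\label{degenerate}
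Suppose that $n\geq2$ and $\deg D\le0$. Then $\theta$ preserves the
Harder--Narasimhan filtration, so the bundle underlying a stable Higgs bundle
is stable. If $g=0$, both moduli spaces are empty. Otherwise $g=1$ and
$D=\Oo_X$. By Atiyah \cite{At}, the spaces $S^d$ and $S^e$ are then points and
$\End E=\bigoplus_\gamma L_\gamma$. The isomorphisms
$\phi_\gamma\colon E\to E\otimes L_\gamma$ thus give a basis of
$\End(E_{x_0})$, and only the identity element of $\Gamma$ gives a central one.
The group $\Gamma$ acts on $P_\gamma$ through commutators with $\phi_\gamma$,
hence through a non-trivial character when $\gamma\ne1$. As $d$ is prime to
$n$, these sectors vanish, and both sides of Theorem \ref{tms} are the Hodge
numbers of a point.
\end{rmk}

\begin{rmk}
When $\deg D$ is odd, one cannot in general replace $d'$ by $d$ in Theorem
\ref{tms}; compare \cite{Ma}. For $n=2$, $g\geq2$ and $\gamma\neq1$, the
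variety $T_\gamma$ parametrises rank one Higgs bundles on the double cover
defined by $\gamma$, and $\mu_2$ acts by the covering involution. The gerbes
$\alpha^{d'}=\alpha^0$ and $\alpha^d=\alpha$ select the even and the odd
cohomology of the Prym variety, respectively.
\end{rmk}

\end{document}
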